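\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\crys}{\mathrm{crys}}
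\newcommand{\ov}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\begin{document}

\title{Chern classes of crystals via generic sections and $q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Bhatt's two theorems on Chern classes of crystals. The vanishing theorem in crystalline cohomology is reduced to the case of line bundles by a splitting principle that rests on Hartogs' lemma. The torsion bound in prismatic cohomology is reduced by functoriality to a statement about Laurent series in $q-1$. The second argument works integrally, so it also removes the restriction to $\Z/p^n$-coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chern--Weil theory shows that a flat vector bundle on a complex variety has torsion Chern classes. Bhatt \cite{Bhatt} proved analogues of this fact for crystals in positive and in mixed characteristic. Our aim is to reprove them by more elementary means. Throughout, $p$ is a fixed prime.

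\subsection{Characteristic $p$}

The first result is \cite[Theorem 1.1]{Bhatt}, which answered a question of Esnault.

\begin{theorem}[Crystalline vanishing, \S\ref{ss:coherent}]
\label{ThmCrys}
Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p$. Suppose that $M \in \mathrm{Coh}(X)$ is the value on $X$ of a $p$-torsionfree coherent crystal on $(X/W(k))_\crys$. Then $c_i(M) \in H^{2i}_\crys(X/W(k))$ is zero for every $i>0$.
\end{theorem}

Esnault--Shiho \cite{ES} had treated locally free crystals. The difficulty in general is that a resolution of $M$ by vector bundles need not lift to a resolution by crystals. Bhatt gets around this by passing to the $K$-theory presheaf, whose cohomology he computes from the Thomason--Trobaugh comparison, the group completion theorem and the Hodge cohomology of $\mathrm{BGL}_n$.

We lift the resolution instead, one step at a time, after a base change that loses no cohomology in a given range of degrees. The base change adjoins $N$ generic sections of the crystal and discards the locus where they fail to generate. That locus has large codimension when $N$ is large, so Hartogs' lemma applies (Lemma~\ref{Generic}). The only facts about Chern classes that we then need are functoriality, the Whitney formula for vector bundles and the formula for $c_1$. No higher $K$-theory is involved. The same lemma gives Bhatt's more general statement on crystals of perfect complexes over arbitrary schemes (Theorem~\ref{ThmPerf}).

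Removing a locus of large codimension from a vector space is the device used by Totaro \cite{Totaro} to approximate classifying spaces. The idea that a crystal structure makes Chern classes factor through the coherent cohomology of a classifying object, which we use in \S\ref{ss:perfect}, comes from \cite{ES} and \cite{Bhatt}.

\subsection{Mixed characteristic}

For $i>0$, let $w_i$ be the power of $p$ that generates the ideal
\[ (a^i-1 \mid a \in \Z_p^*) \subset \Z_p. \]
For odd $p$, it is $p^{v_p(i)+1}$ if $(p-1) \mid i$ and $1$ otherwise. For $p=2$, it is $2^{v_2(i)+2}$ if $i$ is even and $2$ otherwise. Thus $w_i$ is the Bernoulli denominator $w(\Z_p,i)$ of \cite[Definition 6.5]{Bhatt}.

\begin{theorem}[Prismatic torsion bound, \S\ref{ss:proofprism}]
\label{ThmPrism}
Let $(A,I)$ be a bounded prism, and let $X$ be a $p$-adic formal scheme over $A/I$, or any presheaf on $p$-nilpotent $A/I$-algebras. Suppose that $M$ is either
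\begin{enumerate}
\item a Hodge--Tate crystal of perfect complexes on $(X/A)_\Prism$ that lifts to a prismatic crystal, or
\item a perfect complex on $X$ that lifts to a $\varphi$-twisted prismatic crystal.
\end{enumerate}
Then $w_i\, c_i(M)=0$ in $H^{2i}_\Prism(X/A)\{i\}$ for every $i>0$.
\end{theorem}

This is proved in \cite[Theorems 1.4 and 7.7]{Bhatt} with $\Z/p^n$-coefficients, and integrally when the cohomology has bounded $p^\infty$-torsion. The unconditional integral statement is recorded there as an expectation. The factor $w_i$ cannot be omitted \cite[Example 1.5]{Bhatt}.

Bhatt's proof studies the arithmetic jet space of $\mathrm{BGL}_n$ over $A_{\mathrm{inf}}$, using a classification of injective Frobenius modules and the Riemann--Hilbert correspondence, and then passes from bundles to complexes through $K$-theory. We keep two of his ideas. One is to play a Tate twist against a trivial action, as Grothendieck did in \cite{Groth}. The other is to descend along a coproduct of prisms. The remaining ingredients are replaced by one observation: a prismatic crystal is a module over the \emph{ring} underlying a prism $B$, so it can be moved to the prism $(B\llbracket q-1 \rrbracket,[p]_q)$. There its Chern class is a $\Z_p^*$-invariant power series, and such a series is killed by $w_i$ (Lemma~\ref{Laurent}).

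The Chern classes of perfect complexes in the statements of Theorems~\ref{ThmPrism} and~\ref{ThmPerf} are defined through $K$-theory. Our proofs use nothing about them except their naturality. Section~\ref{sec:prism} is independent of \S\ref{sec:generic} and \S\ref{sec:crys}.

\begin{notation}
Limits of complexes, completions, and pullbacks of perfect complexes are derived. Pullbacks are often omitted from the notation. A complex is \emph{connective} if it lies in cohomological degrees $\leq 0$. As usual, big sites are made small by bounding cardinalities.
\end{notation}

\section{Generic sections}
\label{sec:generic}

This section contains the geometric input for the crystalline results. We phrase it for diagrams of schemes, since these are what compute crystalline cohomology.

\begin{notation}[Diagrams]
A \emph{diagram} $T$ is a functor $c \mapsto T_c$ from a small $\infty$-category $\cC$ to schemes. We set
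\[ H^j(T) = H^j\big(\lim_{c} R\Gamma(T_c,\cO)\big), \qquad \Perf(T) = \lim_c \Perf(T_c). \]
A map $T' \to T$ consists of a functor $u:\cC' \to \cC$ and natural maps $T'_c \to T_{u(c)}$. Adjectives such as flat, quasi-affine and connective are meant termwise. We call $T' \to T$ an \emph{$m$-cover} if it is flat and $H^j(T) \to H^j(T')$ is injective for $j \leq m$. For example, the flag bundle $\pi$ of a vector bundle is an $m$-cover for all $m$, because $R\pi_*\cO=\cO$.
\end{notation}

\begin{lemma}[Generating a complex on a cover]
\label{Generic}
Let $T$ be a quasi-affine diagram, and let $\ov{T} \subset T$ be a closed subdiagram defined by a nil ideal $J$. Let $E \in \Perf(T)$ and $F \in \Perf(\ov{T})$ be connective, and let $\iota:F \to \ov{E} := E|_{\ov{T}}$ be a map. Assume that $\cH^0(F)$ is locally generated by $r$ sections. Fix $m \geq 0$ and put $N=r(m+1)$. Then there is a quasi-affine $m$-cover $T' \to T$, together with maps
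\[ a:\cO^N \to E \ \text{ on } T', \qquad b:\cO^N \to F \ \text{ on } \ov{T}{}' := T' \times_T \ov{T}, \]
such that $\iota b \simeq \ov{a}$ and $b$ is surjective on $\cH^0$.
\end{lemma}

\begin{proof}
\emph{Choosing generators.} View $G_c = E_c \times_{\ov{E}_c} F_c$ as a quasi-coherent complex on $T_c$, and let $Z_c$ be its space of global sections. The fibre $J \otimes^L E_c$ of $G_c \to F_c$ is connective, so $\cH^0(G_c) \to \cH^0(F_c)$ is surjective. Since $T_c$ is quasi-affine, $H^0(T_c,G_c)$ generates $\cH^0(G_c)$. Hence finitely many points of $Z_c$ generate $\cH^0(F_c)$.

Let $\cC'$ be the $\infty$-category of triples $(c,S,g)$, where $S$ is a finite set and $g:S \to Z_c$ generates $\cH^0(F_c)$. A morphism $(c',S',g') \to (c,S,g)$ consists of maps $c' \to c$ and $S' \to S$ and a homotopy between $g'$ and the composite $S' \to S \to Z_c \to Z_{c'}$. The projection $u:\cC' \to \cC$ is a cartesian fibration. Its fibres are nonempty and have binary coproducts, given by disjoint union, so they are weakly contractible. Thus $u$ is cofinal \cite[Lemma 4.1.3.2]{HTT}, and $H^*(T) = H^*(T \circ u)$.

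\emph{Adjoining sections.} Let $V_{(c,S,g)}$ be the affine space over $T_c$ of matrices $x:\cO^N \to \cO^S$. Composition with the maps $\cO^{S'} \to \cO^S$ makes $V$ a diagram indexed by $\cC'$. The zero section shows that $H^*(T \circ u) \to H^*(V)$ is injective. The composite $g \circ x$ defines maps $a$ and $b$ on $V$ and $\ov{V}$ with $\iota b \simeq \ov{a}$. Let $T' \subset V$ be the open subdiagram where $b$ is surjective on $\cH^0$. Its terms are quasi-compact, as $\cH^0(F)$ is finitely presented, and so they are quasi-affine.

\emph{Hartogs' lemma.} Fix $(c,S,g)$, and let $Y$ be the complement of $T'$ in the corresponding term of $V$. We claim that the local cohomology sheaves $\cH^j_Y(\cO)$ vanish for $j \leq m$. Locally on $T_c$, a subset $S_0 \subset S$ of size $s \leq r$ generates $\cH^0(F_c)$, and we may choose a retraction $\rho:\cO^S \to \cO^{S_0}$ over $\cH^0(F_c)$. If $s=0$, then $Y$ is empty. Otherwise, the entries of the $s \times N$ matrix $\rho x$ are part of a coordinate system on $V$. Choose $m+1$ disjoint $s \times s$ blocks of this matrix, with determinants $f_0,\dots,f_m$. The map $b$ is surjective wherever some $f_j$ is invertible, so $Y$ lies in $Y' = \{f_0=\dots=f_m=0\}$. A generic determinant is a nonzerodivisor over any ring, and the $f_j$ involve disjoint variables, so they form a regular sequence. Thus $R\underline{\Gamma}_{Y'}\cO$ lies in degrees $>m$, and so does $R\underline{\Gamma}_Y\cO = R\underline{\Gamma}_Y R\underline{\Gamma}_{Y'}\cO$. This proves the claim.

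It follows that the fibre of $R\Gamma(V,\cO) \to R\Gamma(T',\cO)$ lies in degrees $>m$, first termwise and then in the limit. Hence $H^j(V) \to H^j(T')$ is injective for $j \leq m$.
\end{proof}

\section{Vanishing in crystalline cohomology}
\label{sec:crys}

In this section we prove Theorem~\ref{ThmCrys} by induction on the length of a resolution. We then treat perfect complexes on general schemes.

\subsection{Coherent sheaves}
\label{ss:coherent}

\begin{notation}[Chern classes on PD-diagrams]
A \emph{PD-diagram} is a diagram $T$ of divided power schemes over $(\Z_p,(p))$, with $p$ nilpotent on each term and contained in the PD-ideal $J$. The ideal $J$ is then nil. We write $\ov{T}$ for its zero locus. Divided powers extend uniquely along flat maps \cite[Tag 07H1]{Stacks}, so an $m$-cover of a PD-diagram is again a PD-diagram.

We use the classical theory of crystalline Chern classes of vector bundles \cite{BI} (see also \cite[\S\S 2.1, 3]{ES}). A vector bundle $F$ of constant rank on $\ov{T}$ has classes $c_i(F) \in H^{2i}(T)$, pulled back from the universal crystalline classes. They are functorial in $T$, and the total class $c(F) = 1+\sum_i c_i(F)$ is multiplicative in short exact sequences. For line bundles, $c_1$ is the boundary map of
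\[ 1 \to 1+J \to \cO_T^* \to \cO_{\ov{T}}^* \to 1 \]
followed by $\log:1+J \to \cO_T$. In particular, $c_1$ vanishes on line bundles that lift to $T$. For a bounded complex $F_\bullet$ of vector bundles, we put $c(F_\bullet) = \prod_j c(F_j)^{(-1)^j}$.
\end{notation}

\begin{proposition}
\label{Induction}
Let $T$ be a quasi-affine PD-diagram, and let $F_\bullet = (F_n \to \dots \to F_0)$ be a complex of vector bundles of constant ranks on $\ov{T}$. If $F_\bullet \simeq \ov{E}$ for some $E \in \Perf(T)$, then $c(F_\bullet)=1$.
\end{proposition}

\begin{proof}
We use induction on $n$. To prove that $c_i(F_\bullet)=0$, we are free to pass to a $2i$-cover. As $T$ and $\ov{T}$ have the same residue fields, $E$ is connective, and it is a vector bundle if $n=0$. In that case we pass to the flag bundle of $E$. There $F_0$ is an iterated extension of line bundles that lift, so $c(F_0)=1$.

Suppose that $n>0$. Apply Lemma~\ref{Generic} to the inclusion $\iota:F_0 \to F_\bullet \simeq \ov{E}$. After passing to a quasi-affine $2i$-cover, we have a map $a:\cO^N \to E$ whose reduction factors through a surjection $b:\cO^N \to F_0$. Let $E'$ be the fibre of $a$. Then $\ov{E}{}'$ is the fibre of $\iota b$, which is the complex
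\[ F_n \to \dots \to F_2 \to F_1 \oplus \cO^N \to F_0 \]
with $F_0$ in cohomological degree $1$. The last map is surjective, so its kernel $K$ is a vector bundle with $c(K) = c(F_1)c(F_0)^{-1}$. Thus $\ov{E}{}'$ is represented by the shorter complex $F'_\bullet = (F_n \to \dots \to F_2 \to K)$, and $c(F_\bullet)^{-1} = c(F'_\bullet) = 1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCrys}]
We may assume that $X$ is connected. Choose a finite resolution $F_\bullet \to M$ by vector bundles, so that $c(M)=c(F_\bullet)$. Let $U$ be the disjoint union of a finite affine open cover of $X$, and let $Y = \mathrm{Spf}(R)$ be a smooth formal lift of $U$ to $W=W(k)$. Let $T_{j,n}$ be the PD-envelope of $U \times_X \dots \times_X U$ in $Y \times_W \dots \times_W Y$ modulo $p^n$, with $j+1$ factors in each product. This is the \v{C}ech--Alexander diagram of $X$. It is an affine PD-diagram with $H^*(T) = H^*_\crys(X/W)$ (see \cite[\S 5]{BO} or \cite[\S 3]{ES}). Each projection $T_{j,n} \to \Spec(R/p^n)$ is flat, being locally given by a PD-polynomial algebra.

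Let $E$ be the given crystal. Its value $E_Y$ on $Y$ is a finite $p$-torsionfree $R$-module, and it is perfect because $R$ is regular. By torsionfreeness and flatness, the value of $E$ on $T_{j,n}$ is the \emph{derived} pullback of $E_Y$ along any of the projections. The same holds for the value of $M$ on $\ov{T}_{j,n}$. The composite of a transition map with a projection is a projection, so the values of $E$ form an object of $\Perf(T)$ whose restriction to $\ov{T}$ is $M \simeq F_\bullet$. Proposition~\ref{Induction} now gives $c(M)=1$.
\end{proof}

\subsection{Perfect complexes}
\label{ss:perfect}

Let $W$ now be any $p$-complete $p$-torsionfree ring. Consider PD-pairs $(D,J)$ over $(W,(p))$, with $p$ nilpotent in $D$ and contained in $J$. In this setting, the $i$-th Chern class of perfect complexes is a map $\Perf(D/J)^{\simeq} \to \Omega^\infty (D[2i])$ that is natural in $(D,J)$. The following is \cite[Theorem 5.6]{Bhatt}. The proof applies to any such natural map.

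\begin{theorem}[Crystals of perfect complexes]
\label{ThmPerf}
Let $X$ be a scheme over $W/p$, and let $M \in \Perf(X)$ be the value of a crystal of perfect complexes on $(X/W)_\crys$. Then $c_i(M)=0$ for every $i>0$.
\end{theorem}

\begin{proof}
Let $\cP$ be the tautological diagram of affine schemes indexed by pairs $(D,E)$, where $D$ is a $p$-nilpotent $W$-algebra and $E \in \Perf(D)^{\simeq}$. Using the PD-ideal $pD$, we get a class $c_i(E|_{D/p}) \in H^{2i}(\cP)$. Naturality for the maps $(D,pD) \to (D,J)$ shows that $c_i(M)$ is a pullback of this class. So it suffices to prove that $H^m(\cP)=0$ for $m \geq 2$.

Say that $E$ has \emph{size $\leq n$} if its cohomology over each residue field lies in degrees $[-n,n]$ and has total dimension $\leq n$. These complexes define subdiagrams $\cP_n$ with union $\cP$. By the Milnor sequence, it is enough to show that, given $m>0$ and $n$, the map $H^m(\cP_{n'}) \to H^m(\cP_n)$ is zero for $n' \gg n$.

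Let $E$ be the universal complex on $\cP_n$. If a complex has Tor-amplitude in $[-d,0]$ with $d>0$, then the fibre of a map from $\cO^N$ to it that is surjective on $\cH^0$ has Tor-amplitude in $[-d+1,0]$. Starting from $E[n]$, we apply Lemma~\ref{Generic} repeatedly, with $J=0$ and $\iota=\mathrm{id}$, until we reach a vector bundle of bounded rank. We treat each of its ranks separately and pass to the flag bundle. This gives an $m$-cover $T'$ on which $E$ has a finite filtration with graded pieces $L_1[d_1],\dots,L_\ell[d_\ell]$, for line bundles $L_j$. Choose $n'$ at least as large as $n$, $\ell$ and all $|d_j|$.

A class $\alpha \in H^m(\cP_{n'})$ can be evaluated on any complex of size $\leq n'$ over a diagram of $p$-nilpotent $W$-stacks. The Rees construction is such a complex on $T' \times [\mathbf{A}^1/\mathbf{G}_m]$. It restricts to $E$ at $1$ and to $\bigoplus_j L_j[d_j]$ at $0$. The projection to $T'$ is an isomorphism on $\cO$-cohomology, so $\alpha(E) = \alpha(\bigoplus_j L_j[d_j])$ in $H^m(T')$. The latter class is pulled back from $B\mathbf{G}_m^\ell \times \mathrm{Spf}(W)$, which has no higher $\cO$-cohomology. Thus $\alpha(E)$ vanishes on $T'$, and hence on $\cP_n$.
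\end{proof}

\section{Torsion in prismatic cohomology}
\label{sec:prism}

In this section we prove Theorem~\ref{ThmPrism}. We first record the calculation that produces the number $w_i$, and then explain how to change the ideal of a prism.

\subsection{Invariant Laurent series}

Put $t=q-1$. For a $\Z_p$-module $N$, let $a \in \Z_p^*$ act on $N(\!(t)\!)$ by the substitution $\gamma_a:q \mapsto q^a$.

\begin{lemma}
\label{Laurent}
Assume that $N$ has no nonzero $p$-divisible subgroup, and let $i>0$. If $f \in N(\!(t)\!)$ satisfies $a^i\gamma_a(f)=f$ for all $a \in \Z_p^*$, then $w_i f=0$.
\end{lemma}

\begin{proof}
Suppose first that $p^nN=0$ for some $n \geq 1$. Then $f$ is fixed by $\Gamma=1+p^n\Z_p$, and we claim that every $\Gamma$-invariant series is constant. For $N=\F_p$, a nonconstant invariant would give a nonzero invariant $g$ of positive valuation. The infinite group $\Gamma$ would then act faithfully on the finite extension $\F_p(\!(t)\!)/\F_p(\!(g)\!)$, which is impossible. The case $pN=0$ follows by applying linear functionals, and the claim follows by d\'evissage. So $f$ is constant. It is therefore killed by every $a^i-1$, and hence by $w_i$.

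In general, we may replace $N$ by the submodule generated by the coefficients of $f$. The first case, applied to $N/pw_iN$, shows that $w_iN \subset pw_iN$. Thus $w_iN$ is $p$-divisible, and so it is zero.
\end{proof}

The hypothesis holds when $N$ is derived $p$-complete, since then $\mathrm{Hom}(\Z[1/p],N)=0$.

\subsection{Changing the prismatic ideal}

A prism $(P,I_P)$ is \emph{transversal} if $P/I_P$ is $p$-torsionfree. An example is the $q$-de Rham prism $Q=(\Z_p\llbracket t \rrbracket,([p]_q))$, on which $\Z_p^*$ acts by the automorphisms $\gamma_a$. We use three standard facts from \cite[\S\S 2.4--2.6]{APC} (see in particular Propositions 2.4.1, 2.4.5 and 2.6.1 there).
\begin{enumerate}
\item[(P1)] Every bounded prism receives a map from a transversal prism.
\item[(P2)] If $P$ is transversal, the coproduct $P'$ of $P$ and $Q$ exists and is $(p,I_P)$-completely faithfully flat over $P$. In particular, $P'$ is transversal.
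\item[(P3)] The element $\lambda = \log_\Prism(q^p) \in Q\{1\}$ is $t$ times a generator, and $\gamma_a(\lambda)=a\lambda$.
\end{enumerate}

For a derived $p$-complete $\delta$-ring $R$ and a transversal prism $P$, write $R \hot P$ for the $(p,I_P)$-completion of $R \otimes_{\Z} P$. For instance, $R \hot Q = R\llbracket t \rrbracket$.

\begin{lemma}
\label{Tensor}
The ring $R \hot P$ is discrete, and it is a prism over $P$. For $P'$ as in \textup{(P2)}, the map $(R \hot P)\{i\} \to (R \hot P')\{i\}$ has an additive retraction that is natural in $R$.
\end{lemma}

\begin{proof}
Each $L_n = I_P^nP\{i\}/I_P^{n+1}P\{i\}$ is $p$-complete and $p$-torsionfree. Choose an $\F_p$-basis $S_n$ of $L_n/p$ and lift it to $I_P^nP\{i\}$. These lifts give an isomorphism
\[ R \hot P\{i\} \simeq \prod_{n \geq 0} \Big(\bigoplus_{S_n} R\Big)^{\wedge}_p, \]
natural in $R$, under which derived reduction modulo $I_P$ is projection to the factor $n=0$. Each factor is discrete, because its $H^{-1}$ is $\mathrm{Hom}(\mathbf{Q}_p/\Z_p,\bigoplus R)=0$. Taking $i=0$, we see that $R \hot P$ is discrete and that $I_P$ generates an invertible ideal in it. The $\delta$-structure on $R \otimes P$ extends functorially to the completion \cite[Lemma 2.18]{BS}, so $R \hot P$ is a prism over $P$.

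By faithful flatness, $L_n/p$ injects into the corresponding group for $P'$. We may therefore choose the bases for $P'$, and their lifts, to extend those for $P$. The retraction is then a coordinate projection.
\end{proof}

\subsection{Proof of the torsion bound}
\label{ss:proofprism}

For a diagram $B=(B_c)$ of prisms over a bounded prism $(A,I)$, put $H^m(B\{i\}) = H^m(\lim_c B_c\{i\})$ and $\Perf(B) = \lim_c \Perf(B_c)$. Let us recall the definition of the classes in Theorem~\ref{ThmPrism}, in order to state their naturality.

\begin{construction}[Prismatic Chern classes]
The universal Chern classes of vector bundles \cite[\S 9]{APC} extend uniquely to $K$-theory, by the method of Gillet \cite{Gillet}. This gives maps
\[ \Perf(R)^{\simeq} \to \Omega^\infty\big(\Prism_{R/A}\{i\}[2i]\big), \]
natural in the $A/I$-algebra $R$, where $\Prism_{R/A}$ is derived prismatic cohomology. They are compatible with change of $A$, because the universal classes come from absolute prismatic cohomology. Take $R=B_c/IB_c$ and compose with the canonical map\footnote{This map does not require $B_c$ to be bounded. For a polynomial $A/I$-algebra $S$, the prismatic envelopes in the \v{C}ech--Alexander complex are universal among all prisms over $A$ \cite[Proposition 3.13]{BS}. So $\Prism_{S/A}$ is the limit of all prisms $B$ over $A$ equipped with a map $S \to B/IB$. The general case follows by left Kan extension.} $\Prism_{R/A} \to B_c$. We obtain a class $c_i(M) \in H^{2i}(B\{i\})$ for each $M \in \Perf(B/IB)$. When $B$ is the prismatic site of $X$, these are the classes of \cite[Construction 7.6]{Bhatt}. For $E \in \Perf(B)$, we abbreviate $c_i(E/IE)$ to $c_i(E)$. The only property we need is the following.
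\begin{itemize}
\item[$(\ast)$] A map $B \to B'$ of diagrams of prisms, lying over a map $A \to A'$ of bounded prisms, carries $c_i(E)$ to $c_i(E \otimes_B B')$.
\end{itemize}
\end{construction}

\begin{proposition}
\label{Torsion}
Let $B$ be a diagram of prisms over a bounded prism $A$, and let $E \in \Perf(B)$. Then $w_i\,c_i(E)=0$ for every $i>0$.
\end{proposition}

\begin{proof}
For any transversal prism $P$, Lemma~\ref{Tensor} gives a diagram $B \hot P$ of prisms over $P$. The map $B \to B \hot P$ need not respect the prismatic ideals, but it is a ring map, so we can extend scalars along it. This gives a class
\[ x_P = c_i\big(E \otimes_B (B \hot P)\big) \in H_P := H^{2i}\big((B \hot P)\{i\}\big). \]
By $(\ast)$, a map $P \to P'$ of transversal prisms carries $x_P$ to $x_{P'}$.

First take $P=Q$. The group $N=H^{2i}(B)$ is derived $p$-complete. Since $B \hot Q = B\llbracket t \rrbracket$ and limits commute with products, (P3) identifies $H_Q$ with $t^{-i}N\llbracket t \rrbracket \cdot \lambda^i$. Write $x_Q=f\lambda^i$ with $f \in N(\!(t)\!)$. Each $\gamma_a$ is an automorphism of $Q$, so it fixes $x_Q$. This says that $a^i\gamma_a(f)=f$, and Lemma~\ref{Laurent} gives $w_ix_Q=0$.

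Next let $P$ be any transversal prism, and let $P'$ be its coproduct with $Q$. Then $w_ix_{P'}=0$, as $x_{P'}$ is the image of $x_Q$. The map $H_P \to H_{P'}$ is split injective by Lemma~\ref{Tensor}, so $w_ix_P=0$.

Finally, use (P1) to choose a map $P \to A$ with $P$ transversal. Multiplication $B \hot P \to B$ is a map of diagrams of prisms over $P \to A$, and its composite with $B \to B \hot P$ is the identity. By $(\ast)$, it carries $x_P$ to $c_i(E)$. Hence $w_i\,c_i(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPrism}]
Case (1) is Proposition~\ref{Torsion} for the diagram $B=(X/A)_\Prism$. Case (2) reduces to it by unwinding the definition \cite[\S 7.3]{Bhatt}. A $\varphi$-twisted prismatic crystal is a perfect complex $\mathcal{E}$ on $\varphi_A^*(X/A)^\Prism$. Its value $M$ is the pullback along the map $X \to \varphi_A^*(X/A)^\Prism$ through which the relative Frobenius factors on the Hodge--Tate locus. The pullback of $\mathcal{E}$ under the relative Frobenius is therefore a prismatic crystal lifting the Hodge--Tate crystal attached to $M$, and the Chern classes of $M$ are by definition those of this Hodge--Tate crystal.
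\end{proof}

\begin{thebibliography}{BO78}

\bibitem[BI70]{BI} P.~Berthelot and L.~Illusie, \emph{Classes de Chern en cohomologie cristalline}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1695--1697 and 1750--1752.

\bibitem[BO78]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bha23]{Bhatt} B.~Bhatt, \emph{Crystals and Chern classes}, arXiv:2310.00676.

\bibitem[BL22]{APC} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BS22]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[ES19]{ES} H.~Esnault and A.~Shiho, \emph{Chern classes of crystals}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1333--1358.

\bibitem[Gil81]{Gillet} H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. \textbf{40} (1981), 203--289.

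\bibitem[Gro68]{Groth} A.~Grothendieck, \emph{Classes de Chern et repr\'esentations lin\'eaires des groupes discrets}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 215--305.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Sta]{Stacks} The Stacks project authors, \emph{The Stacks project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Tot99]{Totaro} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\end{thebibliography}

\end{document}
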